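# Exact Tsallis Thermostatistics of Ising Ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ising ferromagnet has been treated in Tsallis statistics mainly by approximations, which give $T_c/J=qz$, and by simulation. We take its thermodynamic limit exactly, for summable couplings in any dimension and for the mean-field model. Let $\theta_c$ and $u_c$ be the Boltzmann-Gibbs critical temperature and critical energy per spin. For $q<1$ the critical temperature of $N$ spins is $q\theta_c+(1-q)Nu_c$. For $q>1$ this formula holds while $(q-1)N$ is below the inverse of the largest Boltzmann-Gibbs specific heat. Above that threshold, which is zero on the square lattice, there is a first-order transition. The value $qz$ marks a change in the shape of the fluctuations, not the onset of magnetization. We also obtain in closed form the scaling curves found numerically by Nobre and Tsallis and, for normalized $q$-expectation values, the energy curves of Salazar and Toral.

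## 1 Introduction

Statistical thermodynamics derives the equilibrium state of a system from a variational principle. Boltzmann-Gibbs (BG) statistics uses the entropy $S_1=-\sum_i p_i\ln p_i$ (we set $k=1$), and its weights factorize over independent subsystems. Generalized Tsallis Thermostatistics (GTT) [1] uses an entropy $S_q$ whose weights do not factorize. This is the main obstacle to treating many spins.

Büyükkılıç, Tırnaklı and Demirhan [2,3] treated the weights as if they did factorize, within a mean-field scheme. For coupling $J$ and coordination number $z$ they found

$$T_c/J=qz, \tag{1}$$

in agreement with Sarmento's approximation [4]. Here both approximations are removed, with the following results.

- For all $0<q<1$, the Tsallis state is asymptotically a BG state at an explicitly determined temperature. This gives the exact replacement of Eq. (1) (Theorem 1).
- For $q>1$ there is a sharp threshold for a first-order transition (Theorem 2). On the square lattice the Onsager transition becomes first order for every positive value of $(q-1)N$ (Theorem 3).
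- The limiting specific heat of the infinite-range ferromagnet [5] is a rational function. For $q>1$ this model does have a transition, a question left open in [2,5] (Theorem 4).
- With normalized expectation values, the energy scaling laws observed in [6] are proved and their scaling functions are determined (Theorems 5 and 6).

The BG thermodynamics of each model is taken as given. The next Section sets out the formalism.

## 2 Generalized Tsallis Thermostatistics

For $q>0$, $q\ne1$, GTT rests on two definitions.

1) The entropy is $S_q=(1-Q)/(q-1)$, where $Q=\sum_i p_i^q$.

2) The $q$-expectation value of an observable is $\sum_i p_i^qO_i=Q\langle O\rangle$. Here $\langle\cdot\rangle$ is the average with the escort probabilities $P_i=p_i^q/Q$, which satisfy

$$1/Q=\Big(\sum_i P_i^{1/q}\Big)^q. \tag{2}$$

By the *state* we mean $P$. At temperature $T$ the equilibrium state minimizes one of

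$$F_q=Q\langle H\rangle-TS_q,\qquad \bar F_q=\langle H\rangle-TS_q. \tag{3}$$

The first [7] is the choice of [2–5]. The second, with normalized expectation values [8], is treated in Section 3.7. Write $E_0=\min H$ and $Y_i=T-(1-q)H_i$. We need three properties.

- We have $F_q=(T-\sum_i p_i^qY_i)/(1-q)$. If $T>(1-q)E_0$, Hölder's inequality (reversed for $q>1$) gives the unique minimizer and the minimum:

$$P_i\propto (Y_i)_+^{\,q/(1-q)},\qquad F_q=\frac{T-\|Y\|}{1-q},\qquad \|Y\|=\Big(\sum_i (Y_i)_+^{1/(1-q)}\Big)^{1-q} \tag{4}$$

  (canonical state).

- We also have $F_q=E_0+\sum_i p_i^q(H_i-E_0)+[(1-q)E_0-T]S_q$. So for $T\le(1-q)E_0$ every minimizer is carried by the ground states (freezing; compare [9]).

- For $T>0$, every minimizer of $\bar F_q$ is a non-increasing function of $H$, as is (4). Indeed, by (2), averaging two unequal probabilities at the same energy raises $S_q$ at fixed $\langle H\rangle$. Exchanging two probabilities that are in the wrong order lowers $\langle H\rangle$ at fixed $S_q$ (monotonicity).

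Work on magnetic systems up to 1996 is reviewed in [2]. Later results on interacting Ising spins are largely numerical. Lima, Sá Martins and Penna [10] simulated the square lattice, and Salazar and Toral [6] found scaling laws for a long-range chain. Simulations that put the $q$-exponential into the Metropolis rule [11] concern a different model, since that rule does not sample (4) [10]. Analytical work covers the spherical model [12] and finite chains in Rényi statistics [13]. Giudice et al. [14] argued, for chains with a Gaussian density of states, that weights of the form (4) reproduce local Gibbs averages. We know of no earlier proof of the phase diagrams given below.

Several of our ideas come from earlier work. The weights (4) describe contact with a finite heat bath [15]. The limit at fixed $(1-q)N$ was advocated in [16], and the auxiliary temperature $\theta$ below corresponds to the "physical temperature" of [17]. Large deviations for non-exponential ensembles were studied in [18]. The entropy argument in Lemma 2(i) is the standard one for equivalence of ensembles [19].

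## 3 Magnetic Systems in the Frame of GTT

### 3.1 The Models and Their Thermodynamic Limit

The *lattice model* has $N=L^d$ spins $\sigma_i=\pm1$ in a periodic cube $\Lambda$, with

$$H=aN-\tfrac12\sum_{i\in\Lambda}\sum_{x\in\mathbb Z^d}J(x)\sigma_i\sigma_{i+x}. \tag{5}$$

Here $J(x)=J(-x)\ge0$, $J(0)=0$, $J(x)>0$ for $|x|=1$, and $\hat J=\sum_xJ(x)<\infty$. The *mean-field model* is

$$H=aN-\hat JM^2/2N,\qquad M=\sum_i\sigma_i. \tag{6}$$

In both models $E_0=Nu_0$ with $u_0=a-\hat J/2$, and $H/N\to a$ in probability under the uniform measure. The constant $a\in[0,\hat J/2]$ fixes the zero of energy, on which the minimizer of $F_q$ depends. The usual choices are $a=0$ and $a=\hat J/2$.

We use the following BG facts [19,20]. The letter $\theta$ always denotes a BG temperature.

- The pressure $\psi(\beta)=\lim N^{-1}\ln\sum e^{-\beta H}$ exists and is differentiable for $\beta>0$. The energy $u(\theta)=-\psi'(1/\theta)$ rises continuously from $u_0$ to $a$. It rises strictly on the lattice. In the mean-field model it rises strictly up to $\theta_c=\hat J$, where it reaches $a$. Its inverse is written $\theta(u)$.
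- The entropy $s(u)=\inf_{\beta\ge0}[\psi(\beta)+\beta u]$ is continuous and concave for $u\ge u_0$. It satisfies $s(u_0)=0$, $s'=1/\theta(u)$ on $(u_0,a)$, and $s=\ln2$ for $u\ge a$.
- On the lattice, at every temperature, each translation-invariant Gibbs state is a mixture of the plus and minus states. This theorem of Raoufi [20] is also what makes $\psi$ differentiable. The symmetric mixture $\mu_\theta$ satisfies $\mu_\theta(\sigma_0\sigma_x)\to m_1(\theta)^2$ as $|x|\to\infty$. The spontaneous magnetization $m_1$ is positive below $\theta_c$ and zero above it.

We let $\mu_0$ be the symmetric mixture of the two ground states and $\mu_\infty$ the uniform product measure. Put $u_c=u(\theta_c)$ and

$$c_{\max}=\sup_{\theta\ne\theta'}\frac{u(\theta)-u(\theta')}{\theta-\theta'}\in(0,\infty]. \tag{7}$$

This is the supremum of the BG specific heat per spin.

The index $q$ may depend on $N$. We write $\nu$ for a subsequential limit of the law of $H/N$ under $P$. When $\nu$ is identified uniquely, the whole sequence converges. The order parameter is $m^2=\lim_{|x|\to\infty}\lim_N\langle\sigma_0\sigma_x\rangle$ on the lattice and $m^2=\lim\langle M^2\rangle/N^2$ in the mean-field model.

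Let $\Omega(u)$ be the number of configurations with $H\le Nu$, and let $\rho_u$ be the uniform measure on them.

**Lemma 1.** *$N^{-1}\ln\Omega(u)\to s(u)$ uniformly for $u\ge u_0$.*

*Proof.* The bound $\Omega(u)\le e^{\beta Nu}\sum e^{-\beta H}$ gives the upper limit. Since $\psi$ is differentiable, the exponential Chebyshev inequality shows that the finite Gibbs measure $\mu_{N,\theta}$ satisfies

$$\mu_{N,\theta}\big(|H/N-u(\theta)|>\varepsilon\big)\le e^{-\eta N} \tag{8}$$

for some $\eta>0$ and all large $N$. If $u(\theta)+\varepsilon<u$, counting the configurations in the complementary event gives

$$\liminf N^{-1}\ln\Omega(u)\ge\psi(1/\theta)+(u(\theta)-\varepsilon)/\theta=s(u(\theta))-\varepsilon/\theta.$$

Let $\varepsilon\to0$ and then $u(\theta)\uparrow\min(u,a)$. At $u=u_0$ we have $\Omega=2$. The convergence is uniform because the functions are monotone and at most $\ln 2$, and the limit is continuous. ∎

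**Lemma 2.** *Let $P$ be a non-increasing function of $H$, with limiting energy law $\nu$. Then $\nu$ is carried by $[u_0,a]$, and the following hold.*

*(i) On the lattice, $P$ converges on local observables to $\int\mu_{\theta(u)}\,\nu(du)$. In both models, $m^2=\int m_1(\theta(u))^2\,\nu(du)$.*

*(ii) If $(1-q)N\to\kappa\in\mathbb R$, then $1/Q\to\int e^{-\kappa s(u)}\,\nu(du)$.*

*Every probability law on $[u_0,a]$ arises from some such $P$.*

*Proof.* First take $P=\rho_{v_N}$ with $v_N\to v$, and put $u=\min(v,a)$. Then $H/N\to u$ in probability. The lower tail vanishes by Lemma 1, because $s$ increases strictly on $[u_0,a]$. The upper tail vanishes by definition if $v\le a$, and by the law of large numbers for the uniform measure if $v>a$.

On the lattice, any local limit point is invariant under translations and spin flip, and has energy density $u$. By Lemma 1 and subadditivity of the Shannon entropy over cubes, its entropy density is at least $s(u)$. For $u_0<u<a$, the variational principle makes it a Gibbs state at temperature $\theta(u)$, so it equals $\mu_{\theta(u)}$. For $u=u_0$ all neighbouring spins agree, which gives $\mu_0$. For $u=a$ the entropy density is $\ln2$, which gives $\mu_\infty$.

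A general non-increasing $P$ is a mixture $\int\rho_v\,\pi_N(dv)$ with $v$ in a fixed compact interval. Along a subsequence $\pi_N\to\pi$. The convergence just proved holds for every sequence $v_N\to v$, so it passes to the mixture, and $\nu$ is the image of $\pi$ under $v\mapsto\min(v,a)$. This proves (i) on the lattice. In the mean-field model (i) follows from $M^2/N^2=2(a-H/N)/\hat J$. Taking $\pi_N=\nu$ proves the last claim.

For (ii), put $I(\sigma)=-N^{-1}\ln P(\sigma)$ and $s_N=N^{-1}\ln\Omega$. Monotonicity of $P$ gives $I\ge s_N(H/N)$. If configurations are listed by increasing energy, the $j$-th has $\Omega(H/N)\ge j$. Hence, for every $\varepsilon>0$,

$$P\big(I>s_N(H/N)+\varepsilon\big)\le e^{-N\varepsilon}\sum_{j\le2^N}\frac1j\le(1+N)e^{-N\varepsilon}.$$

So $I-s(H/N)\to0$ in probability, and $e^{CI}$ is uniformly integrable for each $C$. By (2), $1/Q=\langle e^{-(1-q)NI/q}\rangle^q$, and (ii) follows because $q\to1$. ∎

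It therefore suffices to find $\nu$.

Our statements about $\nu$ use only $\psi$, $E_0$ and the law of large numbers. They consequently also hold for the non-summable couplings $J_{ij}\propto r_{ij}^{-d-\delta}$, $-d\le\delta\le0$, on the torus, rescaled so that $\sum_jJ_{ij}=\hat J$. These have the mean-field pressure, as do all non-negative symmetric couplings with row sums $\hat J$ and $\sum_{ij}J_{ij}^2=o(N)$ [21].

### 3.2 Ising Ferromagnet with $q<1$

Consider the equation

$$T=q\theta+(1-q)Nu(\theta). \tag{9}$$

Its right side increases continuously and strictly from $(1-q)E_0$ to $\infty$. So each $T>(1-q)E_0$ determines one solution $\theta_N$.

**Theorem 1.** *Let $q\in(0,1)$ and $T>(1-q)E_0$ depend on $N$ in any way. If $\theta_N\to\theta\in[0,\infty]$, the state (4) has $\nu=\delta_{u(\theta)}$. Thus $m=m_1(\theta)$, and on the lattice the state converges to $\mu_\theta$.*

*Proof.* Suppose first that $0<\theta<\infty$. Let $w(E)=[T-(1-q)E]_+^{q/(1-q)}$ and $E_*=Nu(\theta_N)$. By (9), $T-(1-q)E_*=q\theta_N>0$, so $\ln w$ has slope $-1/\theta_N$ at $E_*$.

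Since $\ln w$ is concave, $w(E)\le w(E_*)e^{-(E-E_*)/\theta_N}$. Since $w$ is non-increasing, $\sum_\sigma w(H)\ge w(E_*)\,\Omega(u(\theta_N))$. Therefore

$$P(\sigma)\le\frac{e^{-(H(\sigma)-E_*)/\theta_N}}{\Omega(u(\theta_N))}=e^{o(N)}\mu_{N,\theta}(\sigma). \tag{10}$$

The last step uses Lemma 1, the identity $s(u(\theta))=\psi(1/\theta)+u(\theta)/\theta$, and $|H|=O(N)$. The index $q$ has dropped out of this bound. Now (8) gives $\nu=\delta_{u(\theta)}$.

For $T<T'$ the ratio $w_T/w_{T'}$ is non-increasing in $E$, so the energy increases stochastically with $T$. The cases $\theta=0$ and $\theta=\infty$ follow by comparison with an arbitrary fixed $\theta'\in(0,\infty)$. Lemma 2 gives the remaining claims. ∎

When $\theta_c>0$, the critical temperature is therefore

$$\boxed{T_c=q\,\theta_c+(1-q)N\,u_c.} \tag{11}$$

Precisely, for each $\varepsilon>0$ there is long-range order if $T\le T_c-\varepsilon[1+(1-q)N]$, and none if $T\ge T_c+\varepsilon[1+(1-q)N]$. By continuity of $u$, either condition keeps $\theta_N$ away from $\theta_c$ on the corresponding side. Smaller corrections to $T_c$ are not resolved.

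Equation (11) reduces to the BG value as $(1-q)N\to0$. Inserting the mean-field values $\theta_c=zJ$ and $u_c=0$ (for $a=0$) gives Eq. (1). On a lattice, however, the omitted term dominates at fixed $q$. With $a=0$ we have $u_c<0$, so no positive temperature is ordered. With $a=\hat J/2$, $T_c$ grows in proportion to $N$.

### 3.3 Ising Ferromagnet with $q>1$

Let $(q-1)N\to\lambda$. For $\lambda=0$ and fixed $T>0$ the weights are $e^{-H/T+o(N)}$, and BG statistics is recovered.

**Theorem 2.** *(a) Let $0<\lambda<\infty$ and fix $T>\lambda|u_0|$ (below this the system is frozen). Then $\nu$ is carried by the maximizers on $[u_0,a]$ of*

$$\phi_T(u)=s(u)-\lambda^{-1}\ln(T+\lambda u). \tag{12}$$

*If $\lambda c_{\max}<1$, then $\nu=\delta_{u(\theta)}$, where $\theta$ is the unique solution of $T=\theta-\lambda u(\theta)$. The energy is continuous in $T$, and $T_c$ is the limit of (11). If $\lambda c_{\max}>1$, the energy jumps at some temperature.*

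*(b) Let $\lambda=\infty$, which includes fixed $q$, and let $T/[(q-1)N]\to t\in(0,\infty)$. Then $\nu=\delta_{u_0}$ if $t<|u_0|$, and $\nu=\delta_a$ if $t>|u_0|$. So if $E_0<0$ there is a first-order transition at $T_c\simeq(q-1)|E_0|$.*

*Proof.* (a) By Lemma 2(ii),

$$\frac{F_q}N\to\frac1\lambda\,\frac{\int(T+\lambda u)\,d\nu}{\int e^{\lambda s}\,d\nu}-\frac T\lambda.$$

Every law on $[u_0,a]$ comes from a trial state, so $\nu$ minimizes this expression. The ratio is smallest exactly when $\nu$ is carried by the minimizers of $(T+\lambda u)e^{-\lambda s}$. This gives (12).

The derivative $\phi_T'(u)$ has the sign of $T-\mathcal T(u)$, where

$$\mathcal T(u)=\theta(u)-\lambda u. \tag{13}$$

As $\mathcal T(u_0)=\lambda|u_0|<T$, the point $u_0$ is never a maximizer. If $\lambda c_{\max}<1$, then $\mathcal T$ increases strictly. The maximizer is then unique and is the one stated. In the mean-field model it is the endpoint $a$ when $T\ge\mathcal T(a)$.

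For any $\lambda$ we have $\partial_T\phi_T'>0$, so the maximizers move upward with $T$. They tend to $u_0$ as $T\downarrow\lambda|u_0|$ and to $a$ as $T\to\infty$.

If $\lambda c_{\max}>1$, there are $u_1<u_2$ in $(u_0,a)$ with $\mathcal T(u_1)>\mathcal T(u_2)$. Suppose the maximizer were always unique. It would then be continuous in $T$, and would pass through $u_1$ at $T=\mathcal T(u_1)$ and through $u_2$ at the lower temperature $\mathcal T(u_2)$. This contradicts monotonicity. So at some temperature there are two maximizers, and the energy jumps there.

(b) For $t<|u_0|$ the system is frozen. For $t>|u_0|$ we have $P\propto(t+o(1)+H/N)^{-q/(q-1)}$. The base stays in a compact subset of $(0,\infty)$ and the exponent is $o(N)$, so $P\le e^{o(N)}2^{-N}$. By Lemma 1, $P(H/N\le a-\varepsilon)\to0$. ∎

### 3.4 Ising Chain and Square Lattice

Take nearest-neighbour couplings with $J=1$. For the chain, $u=a-\tanh(1/\theta)$ and $c_{\max}=\max_KK^2/\cosh^2K\approx0.439$. Its energy therefore has a jump once $\lambda>1/c_{\max}\approx2.28$, although neither phase at the jump is magnetized.

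For the square lattice [22], $\theta_c=2/\ln(1+\sqrt2)$ and $u_c=a-\sqrt2$. Near $\theta_c$,

$$u'(\theta)=A\ln\frac1{|\theta-\theta_c|}+O(1),\qquad A=\frac2\pi\ln^2(1+\sqrt2),$$

and $m_1\asymp(\theta_c-\theta)^{1/8}$ below $\theta_c$. Here $\asymp$ means that the ratio lies between positive constants.

If $(1-q)N\to\kappa\in(0,\infty)$, Eq. (11) gives

$$T_c=\frac2{\ln(1+\sqrt2)}+\kappa(a-\sqrt2). \tag{14}$$

When this is positive, Eq. (9) gives $T_c-T\sim\kappa A(\theta_c-\theta)\,|\ln(\theta_c-\theta)|$. Hence $m\asymp[(T_c-T)/|\ln(T_c-T)|]^{1/8}$. This is Fisher's renormalization [23], and the exponent does not depend on $\kappa$.

For $q>1$ the divergent specific heat has a stronger effect, as it does in compressible magnets [23].

**Theorem 3.** *On the square lattice, for every $\lambda\in(0,\infty)$, the order parameter falls discontinuously to zero at a temperature $T_*$. As $\lambda\to0$,*

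$$T_*=\theta_c-\lambda u_c+O\big(e^{-1/(A\lambda)}\big),\qquad \Delta u\asymp\lambda^{-1}e^{-1/(A\lambda)},\qquad \Delta m\asymp e^{-1/(8A\lambda)}. \tag{15}$$

*Proof.* As $u'(\theta)\to\infty$ at $\theta_c$, the function (13) decreases strictly near $u_c$. So $u_c$ is never a local maximum of $\phi_T$. The temperatures with a maximizer below $u_c$ and those with a maximizer above $u_c$ form two non-empty closed sets covering $(\lambda|u_0|,\infty)$. They therefore share a point $T_*$.

Let $u_-<u_c<u_+$ be the extreme maximizers at $T_*$, and put $\theta_\pm=\theta(u_\pm)$. By monotonicity, $m$ jumps from $m_1(\theta_-)>0$ to $0$.

Both maximizers are interior, so $\mathcal T(u_\pm)=T_*$. Thus $\Delta\theta=\theta_+-\theta_-=\lambda\,\Delta u\le2\lambda$. Averaging $u'$ over $[\theta_-,\theta_+]$, which contains $\theta_c$, gives

$$1/\lambda=\Delta u/\Delta\theta=A\ln(1/\Delta\theta)+O(1).$$

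Hence $\Delta\theta\asymp e^{-1/(A\lambda)}$. This gives $\Delta u$, and also $T_*$, because $|T_*-\mathcal T(u_c)|\le2\Delta\theta$.

Finally, $u_-$ is a local maximum, so $\lambda u'(\theta_-)\le1$. This bounds $\theta_c-\theta_-$ below by a constant times $e^{-1/(A\lambda)}$. As $\theta_c-\theta_-\le\Delta\theta$, the estimate of $\Delta m$ follows. ∎

### 3.5 Mean-field Ising Model

Take $a=0$ and $\hat J=zJ$ in (6). Then $u=-zJm^2/2$ and $m=\tanh(zJm/\theta)$, so Eq. (9) becomes

$$m=\tanh\frac{qzJm}{T+\frac12(1-q)NzJm^2}. \tag{16}$$

This replaces the magnetization equation of [2,3]. For $q<1$ the order parameter is the limit of its largest root. For $q>1$ and finite $\lambda$ the root is selected by (12).

To examine $q>1$, put $zJ=1$ and $y=m^2$. Then

$$\theta=\Big(\sum_{n\ge0}\frac{y^n}{2n+1}\Big)^{-1}=1-\frac y3-\frac{4y^2}{45}-\cdots.$$

The sequence $1/(2n+1)$ is log-convex. By Kaluza's theorem [24], the reciprocal of a power series with positive log-convex coefficients has no positive coefficient after the constant term. Hence $\mathcal T=\theta+\lambda y/2$ is strictly concave in $y$, with initial slope $\lambda/2-1/3$. There are three cases.

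- For $\lambda<2/3$, $\mathcal T$ decreases in $y$. The transition is continuous, at $T=zJ$, with exponent $1/2$.
- For $\lambda=2/3$, $\mathcal T$ still decreases, but $1-T\sim4m^4/45$. This is a tricritical point, with exponent $1/4$.
- For $\lambda>2/3$, $\mathcal T$ first rises and then falls. Interior points of the rising branch are not maximizers of (12), so $m$ makes a single jump from zero.

We can now say what Eq. (1) describes. Fix $q<1$ and $T>0$. Equation (9) forces $u(\theta_N)\to0$, so $m=0$ at every temperature. The weight (4) is a polynomially bounded function of $\xi=M/\sqrt N$ that does not depend on $N$. Under the uniform measure, $\xi$ is asymptotically standard normal and each of its moments is bounded. Under $P$, it therefore has the limiting density

$$f(\xi)\propto e^{-\xi^2/2}\Big[T+\tfrac12(1-q)zJ\xi^2\Big]^{q/(1-q)}. \tag{17}$$

Its nonzero critical points satisfy $\frac12(1-q)zJ\xi^2=qzJ-T$. So $T=qzJ$ is exactly the temperature below which the fluctuations, of size $\sqrt N$, have two peaks. No spontaneous magnetization appears there.

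### 3.6 Infinite-range Ising Ferromagnet

Nobre and Tsallis [5] studied $H=J(bN^2-M^2)$, where $b$ fixes the zero of energy; we take $b\in[0,1]$. This is $N$ times the Hamiltonian (6) with $\hat J=2J$ and $a=bJ$. They found numerically that $N^2C_q/2^{(1-q)N}$ approaches a function of $t=T/N^2J$, where $C_q=-T\partial_T^2F_q$. That function diverged at a finite $t$ for $q<1$ when the spectrum had a positive part. They saw no transition for $q>1$ and left that case open.

**Theorem 4.** *Fix $q\neq1$. Let $t_c=(1-q)b$ if $q<1$, and $t_c=(q-1)(1-b)$ if $q>1$. For $t>t_c$,*

$$\lim_{N\to\infty}\frac{N^2C_q}{2^{(1-q)N}}=\frac{2qt}{[t-(1-q)b]^3}. \tag{18}$$

*Proof.* Put $J=1$, $y=t-(1-q)b$ and $\xi=M/\sqrt N$. Then $Y/N^2=y+(1-q)\xi^2/N$, which for $t>t_c$ lies in a fixed compact subset of $(0,\infty)$. Differentiating (4) twice gives

$$C_q=\frac{qT}{(1-q)^2}\,\|Y\|\,\mathrm{Var}_p(1/Y),\qquad p\propto Y^{1/(1-q)}.$$

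Under the uniform measure $Y/N^2\to y$ in probability. Hence $\|Y\|\sim2^{(1-q)N}N^2y$, and the density of $p$ relative to that measure is bounded and tends to $1$. Moreover,

$$N^3\Big(\frac1Y-\frac1{N^2y}\Big)=-\frac{(1-q)\xi^2}{y\,(Y/N^2)}.$$

The right side has a bounded fourth moment and converges in law to $-(1-q)\xi^2/y^2$ with $\xi$ standard normal. So $\mathrm{Var}_p(1/Y)\sim2(1-q)^2N^{-6}y^{-4}$. Substitution gives (18). ∎

For $q<1$ the curve diverges at a positive temperature exactly when $b>0$, as observed, and the exponent is $3$.

For $q>1$ and $b<1$ the curve stays finite as $t\downarrow t_c$, and $C_q=0$ below $t_c$. Nevertheless, by Theorem 2(b), $m$ jumps from $1$ to $0$ at $t_c$. So the free-energy minimizer has a first-order transition that produces no divergence in the limiting curve.

### 3.7 Normalized $q$-Expectation Values

We now minimize $\bar F_q$, for which the zero of energy is immaterial. Salazar and Toral [6] observed that the energy curves for fixed $q$ collapse when plotted against a multiple of

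$$\tau=\frac{2T\,2^{(1-q)N}}{|1-q|\,N\hat J}. \tag{19}$$

They found one curve for $q<1$ and another for $q>1$. Their Letter reports no argument for the second.

**Theorem 5.** *Fix $q\ne1$ and $\tau\in(0,\infty)$.*

*(a) If $q<1$, then $\nu=\delta_{u_0}$ for $\tau<1$ and $\nu=\delta_a$ for $\tau>1$.*

*(b) If $q>1$, then $\nu=(1-x)\delta_{u_0}+x\delta_a$ with $x=\min(1,\sqrt\tau)$. Thus*

$$\langle H\rangle/N\to u_0+\tfrac12\hat J\min(1,\sqrt\tau),\qquad m^2=(1-\sqrt\tau)_+. \tag{20}$$

*Proof.* Put $v_N=2(\langle H\rangle/N-u_0)/\hat J$ and $\gamma=2^{-(1-q)N}Q$. Up to an additive constant, $2\bar F_q/N\hat J$ equals the cost $v_N-\tau\gamma$ for $q<1$, and $v_N+\tau\gamma$ for $q>1$.

Let $v=\lim v_N$ and $x=\nu(\{a\})$. Then $v\ge x$, with equality only if $\nu$ is carried by $\{u_0,a\}$. Let $B=\{H\le N(a-\varepsilon)\}$. By Lemma 1, $|B|\le2^Ne^{-\eta N}$ for some $\eta>0$.

(a) Here $\gamma\le1$. Hölder's inequality and (2) give $P(B)\le|B|^{1-q}/Q$, so $\gamma\le e^{-(1-q)\eta N}/P(B)$. If $\nu\ne\delta_a$, then $\gamma\to0$ and the limiting cost is $v\ge0$. If $\nu=\delta_a$, the limiting cost is at least $1-\tau$. A ground state has limiting cost $0$, and the uniform state has limiting cost $1-\tau$. Comparison proves (a).

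(b) Apply Hölder's inequality in (2) separately on $B$ and on its complement:

$$\gamma^{-1/q}\le P(B^c)^{1/q}+e^{-(1-1/q)\eta N}.$$

Letting $N\to\infty$ and then $\varepsilon\to0$ gives $\liminf\gamma\ge1/x$. So the limiting cost is at least $v+\tau/x\ge x+\tau/x$.

Now take as trial state the uniform measure with weight $x'$ plus a ground state with weight $1-x'$. It has $\gamma\le1/x'$, so its limiting cost is at most $x'+\tau/x'$. On $(0,1]$ this function has the unique minimizer $\min(1,\sqrt\tau)$. Hence $x$ equals that value and $v=x$. ∎

The transition at $\tau=1$ is thus discontinuous for $q<1$ and continuous for $q>1$, whatever the dimension and range. Its temperature tends to zero in the first case and to infinity in the second. This explains why no transition survived at finite temperature in [10].

It remains to connect these laws with BG statistics.

**Theorem 6.** *Let $(1-q)N\to\kappa\in\mathbb R\setminus\{0\}$ and fix $T>0$. If $|\kappa|c_{\max}<1$, then $\nu=\delta_{u(\theta)}$ with*

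$$T=\theta\,e^{-\kappa s(u(\theta))},\qquad\text{so that}\qquad T_c=\theta_c\,e^{-\kappa s(u_c)}. \tag{21}$$

*If $|\kappa|c_{\max}>1$ and $\kappa>0$, the energy jumps at some temperature. If $|\kappa|c_{\max}>1$ and $\kappa<0$, the mean energy is continuous in $T$, but on an interval of temperatures $\nu$ is not a point mass.*

*Proof.* By Lemma 2, $\nu$ minimizes $\bar u-T/(\kappa G)$, where $\bar u=\int u\,d\nu$ and $G=\int e^{-\kappa s}d\nu$. Put $\mathcal R(u)=\theta(u)e^{-|\kappa|s(u)}$. Then

$$d\ln\mathcal R=(d\theta-|\kappa|\,du)/\theta.$$

So $\mathcal R$ increases strictly if $|\kappa|c_{\max}<1$, and fails to be non-decreasing if $|\kappa|c_{\max}>1$.

For $\kappa>0$ the function $e^{-\kappa s}$ is strictly convex. By Jensen's inequality, $\nu$ is a point mass at a maximizer of $Te^{\kappa s}/\kappa-u$. The derivative of this function is $T/\mathcal R-1$. The argument of Theorem 2(a) now applies with $\mathcal R$ in place of $\mathcal T$.

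For $\kappa<0$ put $g=e^{|\kappa|s}$, so that $g'=|\kappa|/\mathcal R$. At given $\bar u$, the largest value of $G$ is $\hat g(\bar u)$, where $\hat g$ is the concave envelope of $g$ on $[u_0,a]$. Since $\hat g$ is concave and strictly increasing, $\bar u+T/(|\kappa|\hat g(\bar u))$ is strictly convex. Its minimizer is therefore unique and continuous in $T$. It tends to $u_0$ as $T\to0$ and to $a$ as $T\to\infty$.

If $|\kappa|c_{\max}<1$, then $g$ is strictly concave. So $\nu$ is a point mass, and stationarity gives (21). If $|\kappa|c_{\max}>1$, then $\hat g>g$ on an open interval. The minimizer crosses this interval, and while it does so $\nu$ cannot be a point mass. ∎

On the square lattice $c_{\max}=\infty$, so the second alternative holds for every $\kappa\ne0$. This matches the jump seen in [10] for $q$ slightly below $1$, and its absence for $q$ slightly above $1$. In all cases with $\kappa\to0$ and finite $c_{\max}$, Eq. (21) returns the BG critical temperature.
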